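\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nij}{\mathrm{Nij}}
\newcommand{\NjO}{\mathrm{NjO}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\git}{/\!\!/}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

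\begin{document}

\title[Moduli of Nijenhuis operators]{Moduli and classification of Nijenhuis operators on semisimple associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the closed conjugacy classes of Nijenhuis operators on every finite-dimensional semisimple complex associative algebra. These classes are the points of the moduli space of Nijenhuis operators. Only finitely many of them have a given spectrum, and all of them consist of diagonalizable operators. Each is built from a rigid configuration of flags, and we list them in terms of real Schur roots of star-shaped quivers and a family of trees. For the stable operators on a matrix algebra we compute the first Nijenhuis cohomology and show that they are smooth points of the variety of Nijenhuis operators. A key step is a degeneration theorem for decompositions of a reductive Lie algebra into two subalgebras, which also applies to Nijenhuis operators on semisimple Lie algebras.
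\end{abstract}

\subjclass[2020]{16S80, 16G20, 14L24, 17B38, 37K10}

\keywords{Cohomology, degeneration, moduli space, Nijenhuis associative algebra, Rota-Baxter operator, Schur root}

\maketitle

\tableofcontents

\section*{Introduction}

A Nijenhuis operator on an associative algebra $A$ is a linear map $P:A\to A$ such that
\begin{equation}\label{Eq: Nijenhuis}
P(a)P(b)=P\big(P(a)b+aP(b)-P(ab)\big),\quad\text{for } a,b\in A.
\end{equation}
This identity goes back to the torsion of a $(1,1)$-tensor \cite{Nij51}, and in geometry it governs the recursion operators of bi-Hamiltonian systems \cite{KM90}. Cari\~nena, Grabowski and Marmo \cite{CGM00} carried it over to algebras of observables. The expression $a\cdot_Pb=P(a)b+aP(b)-P(ab)$ is a second associative product, compatible with the first, and such a pair is their model of a quantum bi-Hamiltonian system. For a system with finitely many levels, $A$ is a matrix algebra. One is thus led to ask for all Nijenhuis operators on $\Mat_n(\CC)$, or on any semisimple algebra.

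The deformation theory of these operators was developed by Song, Wang, Zhang and Zhou \cite{SWZZ24}, and for Lie algebras in \cite{SWZZ25}. They realize Nijenhuis operators as the Maurer-Cartan elements of a graded Lie algebra, and obtain a cohomology $\mathrm{H}^\bullet_{\NjO}(A)$ which describes the neighbourhood of a given operator. The global counterpart of this theory is the moduli space $\Nij(A)\git A^\times$, where $\Nij(A)$ is the variety of all Nijenhuis operators. Its points are the closed conjugacy classes. Every operator degenerates to exactly one closed class, in the same way as a module degenerates to the direct sum of its composition factors.

The classification results known to us need additional hypotheses or small dimension. The closest is due to Odesskii and Sokolov \cite{OS06,OS08}. They encode compatible products on semisimple algebras by representations of auxiliary structures, and under a semisimplicity assumption on these structures they arrive at affine Dynkin diagrams and their quivers. For Lie algebras, Panasyuk \cite{Pan14} studies compatible brackets preserved by a maximal torus. Already for idempotent $P$, the problem is that of writing $\Mat_n(\CC)$ as a direct sum of two subalgebras. This is a case of the classification of Rota-Baxter operators, which has been carried out for small $n$ (see \cite{GG22}) and is expected to be wild in general \cite{Gub26}.

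In this paper we determine all points of the moduli space, for every semisimple algebra $A$ and with no hypothesis on the operator. The answer has three parts.
\begin{enumerate}[(1)]
\item There are finitely many closed classes with a given spectrum, and they consist of diagonalizable operators (Corollary~\ref{Cor: finiteness}). Thus the eigenvalues are the only continuous moduli.
\item A diagonalizable operator $P$ with eigenvalues $\lambda_i$ has a closed class if and only if each subalgebra $B_i=\im(P-\lambda_i)$ lies in a parabolic subalgebra $Q_i$ with $\rad B_i=\rad Q_i$, in such a way that $\bigcap_iQ_i$ is semisimple (Theorem~\ref{Thm: closed orbits}).
\item These operators are listed by pairwise orthogonal real Schur roots of a star-shaped quiver, together with a family of trees (Theorem~\ref{Thm: classification}). The stable operators on $\Mat_n(\CC)$ correspond to a single real Schur root with a marked step of dimension one (Theorem~\ref{Thm: stable}).
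\end{enumerate}
The quivers here are arbitrary stars, and most of them are wild. They are the quivers which also govern rigid local systems \cite{Kat96,CB03}. We do not classify the non-closed classes, nor the compatible products that do not come from a Nijenhuis operator.

Several ideas in the proofs have earlier sources. The passage from compatible brackets to complementary subalgebras of a loop algebra is due to Golubchik and Sokolov \cite{GS05}. In Section~\ref{Sect: degeneration} we use the logarithmic gradient of a relative invariant, as for prehomogeneous vector spaces \cite{SK77}, and compute its conjugacy class at infinity, in the spirit of Knop \cite{Kno94}. The topological argument in Lemma~\ref{Lem: semisimple decomposition} follows Onishchik \cite{Oni69} and Koszul \cite{Kos78}.

The plan of the paper is the following. Section~\ref{Sect: subalgebras} translates Nijenhuis operators into complementary subalgebras. Section~\ref{Sect: finiteness} proves the finiteness theorem, in a form that also covers relative Rota-Baxter operators. In Section~\ref{Sect: degeneration} we show that every decomposition of a reductive Lie algebra into two subalgebras degenerates to a triangular one. Section~\ref{Sect: classification} contains the classification. Section~\ref{Sect: stable} treats the stable operators and their cohomology, and Section~\ref{Sect: Lie} explains which results survive for semisimple Lie algebras.

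We work over $\CC$ and write $\Mat_n=\Mat_n(\CC)$. Subalgebras need not contain the unit, and the zero algebra counts as semisimple. We use the following facts from invariant theory \cite{MFK94}, for a connected reductive group $G$. If $G$ acts on an affine variety $X$, then each orbit closure contains exactly one closed orbit, and the closed orbits are the points of $X\git G$. If there are only finitely many, each connected component of $X$ therefore contains exactly one. An affine orbit has reductive stabilizer (Matsushima's criterion).

\section{Nijenhuis operators and complementary subalgebras}\label{Sect: subalgebras}

In this section, $A$ is a finite-dimensional semisimple algebra which is either associative or Lie. In the Lie case $ab$ denotes the bracket. Let $G$ be the group $A^\times$ in the first case and the adjoint group in the second. It acts on $A$ by conjugation, and hence on the variety $\Nij(A)\subset\End(A)$ of solutions of \eqref{Eq: Nijenhuis}. We say that $P$ \textit{degenerates} to $P'$ if $P'\in\overline{G\cdot P}$. For a non-constant polynomial $p$, put $\Nij_p(A)=\{P\in\Nij(A)\mid p(P)=0\}$.

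\begin{lem}[{cf.\ \cite{CGM00}}]\label{Lem: polynomial}
If $P$ is a Nijenhuis operator, then so is $f(P)$ for every polynomial $f$.
\end{lem}

\begin{proof}
Define commuting operators on $\Hom(A^{\otimes2},A)$ by $t_0\mu=P\circ\mu$, $t_1\mu=\mu\circ(P\otimes\Id)$ and $t_2\mu=\mu\circ(\Id\otimes P)$. Equation~\eqref{Eq: Nijenhuis} says that $(t_0-t_1)(t_0-t_2)$ kills the product of $A$. This polynomial divides $(f(t_0)-f(t_1))(f(t_0)-f(t_2))$.
\end{proof}

For $P\in\End(A)$, let $\pi_P:A[t]\to A$ send $\sum a_jt^j$ to $\sum P^ja_j$. Its kernel is $L_P=(t-P)A[t]$.

\begin{prop}\label{Prop: complement}
Let $\Lambda=A[t]/pA[t]$. The assignment $P\mapsto L_P/pA[t]$ is a $G$-equivariant isomorphism from $\Nij_p(A)$ onto the variety of $t$-stable subalgebras $L\subset\Lambda$ with $\Lambda=A\oplus L$.
\end{prop}

\begin{proof}
The subspace $L_P$ is complementary to $A$, and it contains $pA[t]$ if and only if $p(P)=0$. Conversely, a $t$-stable complement $L$ determines $P$ as the action of $t$ on $\Lambda/L\cong A$. Both constructions are regular. Finally, $L_P$ is generated over $\CC[t]$ by the elements $ta-P(a)$, and
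\[
\pi_P\big((ta-P(a))(tb-P(b))\big)=P(a)P(b)-P(a\cdot_Pb).\qedhere
\]
\end{proof}

Call a tuple $(B_1,\dots,B_k)$ of subalgebras \textit{transversal} if the map $A\to\bigoplus_iA/B_i$ is bijective. Taking $p=\prod_i(t-\lambda_i)$, so that $\Lambda=A^k$, we obtain the following.

\begin{cor}\label{Cor: diagonalizable}
Let $\lambda_1,\dots,\lambda_k$ be distinct. The rule $B_i=\im(P-\lambda_i)$ identifies diagonalizable Nijenhuis operators whose spectrum lies in $\{\lambda_1,\dots,\lambda_k\}$ with transversal $k$-tuples of subalgebras.
\end{cor}

\begin{lem}\label{Lem: rigidity}
Let $C_1,\dots,C_k$ be subalgebras such that $A\to\bigoplus_iA/C_i$ is surjective. Then the $G$-orbit of $(C_1,\dots,C_k)$ is open in $\prod_iG\cdot C_i$. Consequently, two such tuples whose members are conjugate one by one are simultaneously conjugate.
\end{lem}

\begin{proof}
The tangent space to $G\cdot C_i$ at $C_i$ is a quotient of $A/C_i$, so the orbit map is a submersion. An irreducible variety contains at most one open orbit.
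\end{proof}

\section{Finiteness of the moduli space}\label{Sect: finiteness}

In this section, $A$ is associative and semisimple and $G=A^\times$. We show that the quotient of the variety of complements to $A$ is both affine and projective.

\begin{thm}\label{Thm: finiteness}
Let $\Lambda$ be a finite-dimensional unital associative algebra containing $A$ as a subalgebra with the same unit. Then the affine variety $X$ of subalgebras $L$ with $\Lambda=A\oplus L$ has finitely many closed $G$-orbits.
\end{thm}

\begin{proof}
Let $Y$ be the closure of $X$ in the Grassmannian of $\Lambda$. Its points are subalgebras of codimension $\dim A$. The line bundle with fibre $\det(\Lambda/L)$ is ample and $G$-linearized. The determinant of $A\to\Lambda/L$ is a section of it, and this section is invariant because conjugation has determinant $1$ on $A$. Its non-vanishing locus is $X$, so $X$ lies in the semistable locus $Y^{ss}$. It suffices to prove that $Y^{ss}=X$, since then $X\git G$ is projective as well as affine, hence finite.

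Suppose that $Y^{ss}\neq X$. The closed subset $Y^{ss}\setminus X$ of $Y^{ss}$ then contains a point $L_*$ whose orbit is closed in $Y^{ss}$. This orbit is affine, so the stabilizer $H$ of $L_*$ is reductive. Put
\[
S=L_*\cap A\neq0,\qquad U=(1+S)\cap A^\times.
\]
The connected group $U$ lies in $H$, and $1+\rad S$ is a connected unipotent normal subgroup of $H$. Hence $S$ is semisimple and $U$ is reductive. Since $L_*$ is semistable, $U$ acts trivially on $\det(\Lambda/L_*)$.

Choose a $\CC[[\tau]]$-point $L_\tau$ of $Y$ with special fibre $L_*$ and generic fibre in $X$. As $S$ is separable, the Wedderburn-Malcev theorem, applied modulo the powers of $\tau$, lifts the inclusion $S\subset L_*$ to a homomorphism $S\to L_\tau$. It also shows that this lift is conjugate to the constant inclusion by an element of $1+\tau\Lambda[[\tau]]$. So some conjugate $L'_\tau=gL_\tau g^{-1}$, with special fibre $L_*$, contains $S$.

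Extend scalars to an algebraic closure of $\CC((\tau))$, and let $L'$ be the resulting subalgebra. By semicontinuity, $L'\cap A=S$. The character of $U$ on $\det(\Lambda/L')$ is trivial, because it is trivial on the special fibre. For $h\in\Lambda^\times$, define
\[
\Theta(h)=\det\big(A\to\Lambda/L',\ a\mapsto h^{-1}ah\big)
\]
with respect to fixed bases. Then $\Theta(1)=0$ and $\Theta(g^{-1})\neq0$. Moreover $\Theta(ahl)=\chi(l)\Theta(h)$ for $a\in A^\times$ and invertible $l\in1+L'$, where $\chi$ is a character which is trivial on $U$.

Let $W$ be a complement to $A+L'$ in $\Lambda$ which is stable under conjugation by $U$. Then $\dim W=\dim S$. The map $(a,w,l)\mapsto a(1+w)l$ has surjective differential at $(1,0,1)$, so it is dominant. Therefore $\psi(w)=\Theta(1+w)$ is a non-zero $U$-invariant rational function on $W$. It is regular at $0$, and $\psi(0)=0$.

Take $w$ with $\psi(w)\neq0$, and put $h=1+w$. If $s\in S$ commutes with $w$, then $h^{-1}sh=s\in L'$, which forces $s=0$ because $\Theta(h)\neq0$. Thus the $U$-orbit of $w$ has dimension $\dim S=\dim W$ and is dense in $W$. It follows that $\psi$ is a non-zero constant, contradicting $\psi(0)=0$.
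\end{proof}

Write $P=P_s+P_n$ for the Jordan decomposition of a linear operator.

\begin{cor}\label{Cor: finiteness}
Let $A$ be a semisimple associative algebra.
\begin{enumerate}[(i)]
\item Each $\Nij_p(A)$ has finitely many closed orbits, one in each connected component.
\item A Nijenhuis operator $P$ and its semisimple part $P_s$ degenerate to the same closed orbit. In particular, closed orbits consist of diagonalizable operators.
\item The ring $\CC[\Nij(A)]^G$ is a finite module over the subring generated by the functions $\tr P^j$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (i) follows from Proposition~\ref{Prop: complement} and Theorem~\ref{Thm: finiteness}. Let $p$ be the characteristic polynomial of $P$. The operators $P_s+cP_n$, $c\in\CC$, are polynomials in $P$, so by Lemma~\ref{Lem: polynomial} they form a connected subset of $\Nij_p(A)$. Hence (i) gives the first claim of (ii). The second follows because every degeneration of $P_s$ is killed by the minimal polynomial of $P_s$.

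By (ii), a nilpotent Nijenhuis operator degenerates to $0$. So the homogeneous invariants $\tr P^j$ cut out the null cone of the cone $\Nij(A)$, and (iii) follows from Hilbert's theorem on the null cone.
\end{proof}

The theorem applies equally to the relative Rota-Baxter operators considered in \cite[Section 6]{SWZZ24}.

\begin{cor}
Let $E$ be a finite-dimensional unital bimodule over a semisimple algebra $A$, and let $T:E\to A$ be a relative Rota-Baxter operator of weight $0$. Then some cocharacter of $A^\times$ defines gradings of $A$ and $E$ for which $T(E_j)\subset A_{>j}$ for all $j$.
\end{cor}

\begin{proof}
Such operators are the complements to $A$ in $A\ltimes E$, through their graphs. They form a cone, so by Theorem~\ref{Thm: finiteness} each of them degenerates to $0$. Now apply the Hilbert-Mumford criterion.
\end{proof}

For $E=A$, this refines Gubarev's theorem \cite{Gub21} that $T$ is nilpotent.

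\section{Triangular degenerations of decompositions}\label{Sect: degeneration}

In this section, we study an arbitrary decomposition of a reductive Lie algebra into two subalgebras, and then apply the result to diagonalizable Nijenhuis operators.

\subsection{The degeneration theorem}\

Let $G$ be a connected reductive group with Lie algebra $\fg$. A cocharacter $\gamma$ defines a grading $\fg=\bigoplus_j\fg_j$ and a parabolic subgroup $G_{\geqslant0}$ with Lie algebra $\fg_{\geqslant0}$. For a subspace $\fb\subset\fg$, write $\fb_0=\fb\cap\fg_0$.

\begin{thm}\label{Thm: triangular}
Let $\fg=\fb\oplus\fc$, where $\fb$ and $\fc$ are Lie subalgebras. There is a cocharacter $\gamma$ with the following properties.
\begin{enumerate}[(i)]
\item $\fb\cap\fg_{\leqslant0}=\fb_0$, $\ \fc\cap\fg_{\geqslant0}=\fc_0$ and $\fg_0=\fb_0\oplus\fc_0$.
\item The subalgebra $\Ad_{\gamma(s)}\fb$ is complementary to $\fc$ for every $s\in\CC^\times$. As $s\to\infty$ it tends to $\fb_\infty=\fb_0\oplus\fg_{>0}$, which is again complementary to $\fc$.
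\item The set of $g\in G$ for which $\Ad_g\fb_\infty$ is complementary to $\fc$ is the preimage of an affine open subset of $G/G_{\geqslant0}$. In particular, it contains $G_{\geqslant0}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\kappa$ be the trace form of a faithful representation of $G$. We use it to identify weights with rational cocharacters, on which it is positive definite. For any linear complement $\fb'$ to $\fc$, let $\mathrm{pr}:\fg\to\fb'$ be the projection along $\fc$, and put
\[
\Theta_{\fb'}(g)=\det(\mathrm{pr}\circ\Ad_g|_{\fb'}).
\]
This is a regular function on $G$, and it depends continuously on $\fb'$. Write $\Theta=\Theta_\fb$ and $\Omega=\{\Theta\neq0\}$. Thus $\Omega$ is the connected open set of all $g$ with $\Ad_g\fb\oplus\fc=\fg$.

\textit{Step 1: the logarithmic gradient.} For $x\in\fb$ and $y\in\fc$ we have
\begin{equation}\label{Eq: semi-invariance}
\Theta(e^yge^x)=e^{\beta'(y)+\beta(x)}\,\Theta(g),
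\end{equation}
where $\beta(x)=\tr_{\fb}\ad_x$ and $\beta'(y)=\tr_{\fg/\fc}\ad_y$. For $g\in\Omega$, the elements $e^yge^x$ fill a neighbourhood of $g$. Hence any two regular functions satisfying \eqref{Eq: semi-invariance} are proportional.

For $g\in\Omega$, define $\rho(g)\in\fg$ by
\[
\kappa(\rho(g),z)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\log\Theta(e^{\epsilon z}g),\quad z\in\fg.
\]
By \eqref{Eq: semi-invariance}, $\rho(e^yge^x)=\Ad_{e^y}\rho(g)$, so the conjugacy class of $\rho(g)$ is constant on $\Omega$. Also, $\rho(g)$ is the unique element such that $\kappa(\rho(g),y)=\beta'(y)$ for $y\in\fc$ and $\kappa(\rho(g),\Ad_gx)=\beta(x)$ for $x\in\fb$. Put $\rho=\rho(1)$. The uniqueness shows that
\begin{equation}\label{Eq: constant}
\rho(h)=\rho\quad\text{whenever } h\in\Omega\text{ and }\Ad_h\rho=\rho.
\end{equation}

\textit{Step 2: $\Theta$ is a single matrix coefficient.} Consider the decomposition $\CC[G]=\bigoplus_\nu V_\nu^*\otimes V_\nu$, where $V_\nu$ is irreducible of highest weight $\nu$. Every component of $\Theta$ satisfies \eqref{Eq: semi-invariance}, so only one of them is non-zero. Write it as $\sum_j\langle v_j^*,gv_j\rangle$, with both families $(v_j)$ and $(v_j^*)$ linearly independent. Then each $v_j$ is an eigenvector of $\fb$ with character $\beta$, and each $v_j^*$ is an eigenvector of $\fc$ with character $\beta'$. So every term satisfies \eqref{Eq: semi-invariance}, and there is only one term:
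\[
\Theta(g)=\langle v^*,gv\rangle,\qquad xv=\beta(x)v,\qquad v^*\circ y=\beta'(y)v^*.
\]

\textit{Step 3: the semisimple part $\rho_s$ is conjugate to $\nu$.} Let $v_\nu$ be a highest weight vector, and let $v_\nu^*$ be the dual coordinate, which vanishes on all other weight spaces. Choose $g,h\in G$ with $\langle v^*,gv_\nu\rangle\neq0$ and $\langle v_\nu^*,hv\rangle\neq0$, and a regular dominant cocharacter $\delta$. As $s\to\infty$, the line through $\delta(s)hv$ tends to $\CC v_\nu$. Hence $g\delta(s)h\in\Omega$ for large $s$, and $\rho(g\delta(s)h)$ tends to the element $\rho_\infty$ given by
\[
\kappa(\rho_\infty,z)=\langle v^*,zgv_\nu\rangle/\langle v^*,gv_\nu\rangle.
\]
It follows that $\Ad_g^{-1}\rho_\infty-\nu$ is orthogonal to the Borel subalgebra, so lies in its nilradical. By Step~1, every invariant polynomial on $\fg$ takes the same value at $\rho$, at $\rho_\infty$ and at $\nu$. This proves the claim.

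\textit{Step 4: the cocharacter.} Change the maximal torus and the Borel subgroup so that $\rho_s=\nu$. Let $\gamma=m\nu$, where the integer $m>0$ makes $\gamma$ a cocharacter, and put $d=m\kappa(\nu,\nu)$. Since $\gamma(s)$ centralizes $\rho$, Equation~\eqref{Eq: constant} gives $s\frac{d}{ds}\log\Theta(\gamma(s))=\kappa(\rho,\gamma)=d$. Therefore
\[
\Theta(\gamma(s))=s^d.
\]
Now $d$ is the largest weight of $\gamma$ on $V_\nu$, and its weight space is $\CC v_\nu$. So $\langle v^*,v_\nu\rangle\langle v_\nu^*,v\rangle=1$, and we may normalize both factors to be $1$. By \eqref{Eq: constant} again,
\[
\kappa(\rho,z)=s^{-d}\langle v^*,z\gamma(s)v\rangle,\qquad
\kappa(\rho,z)=\kappa(\rho,\Ad_{\gamma(s)}z)=s^{-d}\langle v^*,\gamma(s)zv\rangle.
\]
Letting $s\to\infty$, we find
\begin{equation}\label{Eq: two formulas}
\kappa(\rho,z)=\langle v^*,zv_\nu\rangle=\langle v_\nu^*,zv\rangle,\quad\text{for all } z\in\fg.
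\end{equation}
The subalgebra $\fg_{\geqslant0}$ acts on $v_\nu$ by the character $\kappa(\nu,-)$. Thus $\rho-\nu\in\fg_0$ is orthogonal to $\fg_0$. Hence $\rho=\nu$, and the centralizer of $\rho$ is $\fg_0$.

\textit{Step 5: conclusion.} Let $y\in\fc\cap\fg_{\geqslant0}$. Both $v^*$ and $v_\nu$ are eigenvectors of $y$ with eigenvalue $\kappa(\rho,y)$. The first formula in \eqref{Eq: two formulas} then gives $\kappa(\rho,[y,z])=0$ for all $z$, so $y\in\fg_0$. In the same way, the second formula gives $\fb\cap\fg_{\leqslant0}\subset\fg_0$. Consequently
\begin{gather*}
\dim\fb\leqslant\dim\fb_0+\dim\fg_{>0},\qquad\dim\fc\leqslant\dim\fc_0+\dim\fg_{<0},\\
\dim\fb_0+\dim\fc_0\leqslant\dim\fg_0.
\end{gather*}
Since $\dim\fb+\dim\fc=\dim\fg$, all three are equalities. This proves (i).

It also shows that $\fb\to\fg/\fg_{\leqslant0}$ is surjective with kernel $\fb_0$, so $\Ad_{\gamma(s)}\fb$ tends to $\fb_\infty$. By (i), $\fb_\infty\cap\fc=\fb_0\cap\fc_0=0$. Together with $\Theta(\gamma(s))\neq0$, this proves (ii). Finally,
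\[
\Theta_{\fb_\infty}(g)=\lim_{s\to\infty}\frac{\Theta(g\gamma(s))}{\Theta(\gamma(s))}=\langle v^*,gv_\nu\rangle.
\]
The map $g\mapsto\CC gv_\nu$ embeds $G/G_{\geqslant0}$ in $\mathbb{P}(V_\nu)$, and the set in (iii) is the preimage of the complement of a hyperplane section.
\end{proof}

\subsection{Application to Nijenhuis operators}\

Let $A$ and $G$ be as in Section~\ref{Sect: subalgebras}. A \textit{parabolic subalgebra} of $A$ is a subalgebra $Q=A_{\geqslant0}$ defined by a cocharacter of $G$, and we write $\rad Q=A_{>0}$. For $A=\End(V)$, this is the stabilizer of a flag in $V$, and $\rad Q$ is its Jacobson radical.

\begin{prop}\label{Prop: degeneration}
Let $P$ be a diagonalizable Nijenhuis operator on $A$ with eigenvalues $\lambda_1,\dots,\lambda_k$. Then $P$ degenerates to an operator $P'$ for which there are parabolic subalgebras $Q_i$ with the following properties.
\begin{enumerate}[(i)]
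\item The subalgebras $B_i'=\im(P'-\lambda_i)$ satisfy $\rad Q_i\subset B_i'\subset Q_i$.
\item The tuple $(h_i\cdot B_i')_i$ is transversal for all $h_i\in G$ normalizing $Q_i$.
\item The orbit of $(Q_1,\dots,Q_k)$ is open in the product of the flag varieties $G\cdot Q_i$, and it is affine.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{Thm: triangular} to the group $G^k$, with $\fb=\prod_i\im(P-\lambda_i)$ and with $\fc$ the diagonal copy of $A$. The cocharacter $\gamma=(\gamma_i)$ defines the $Q_i$. The limit $\fb_\infty$ is a product $\prod_iB_i'$ of subalgebras of $A$, and it defines $P'$ by Corollary~\ref{Cor: diagonalizable}. By Lemma~\ref{Lem: rigidity}, the transversal tuples $\Ad_{\gamma(s)}\fb$ all define operators conjugate to $P$. So $P$ degenerates to $P'$.

Properties (i) and (ii) come directly from the theorem. The affine open set in part (iii) of the theorem is $G$-stable, and each of its points has an open orbit by Lemma~\ref{Lem: rigidity}. It is therefore a single orbit, which proves (iii).
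\end{proof}

\section{Classification of the closed orbits}\label{Sect: classification}

In this section, all algebras are associative. Proposition~\ref{Prop: degeneration} leaves us with a decomposition of the semisimple algebra $\prod_iQ_i/\rad Q_i$, so we analyse such decompositions first.

\subsection{Decompositions into semisimple subalgebras}\

We say that a simple factor isomorphic to $\Mat_m$ has \textit{size} $m$. Let $M$ be semisimple and $M=Z\oplus S$, where $Z$ and $S$ are subalgebras and $1\in Z$. As before, let $\Theta_S(h)$ be the determinant of conjugation by $h\in M^\times$, followed by the projection onto $S$ along $Z$.

\begin{lem}\label{Lem: semisimple decomposition}
The following are equivalent:
\begin{enumerate}[(a)]
\item $Z$ and $S$ are semisimple;
\item $\Theta_S$ is identically $1$;
\item $M=Z\oplus hSh^{-1}$ for all $h\in M^\times$.
\end{enumerate}
When they hold, $M$ and $Z\times S$ have the same number of simple factors of each size.
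\end{lem}

\begin{proof}
Let $U=(1+S)\cap M^\times$. The double coset $Z^\times hU$ is open whenever $\Theta_S(h)\neq0$. Under (a), conjugation by $U$ on $S$ and by $Z^\times$ on $M/Z$ has determinant $1$. Then $\Theta_S$ is constant on the dense set $Z^\times U$, which gives (b). Clearly (b) implies (c).

Under (c), all double cosets are open, so there is only one. Since $Z^\times\cap U=\{1\}$, multiplication $Z^\times\times U\to M^\times$ is a homeomorphism. The groups $Z^\times$, $U$ and $M^\times$ are homotopy equivalent to products of unitary groups, with one factor $\mathrm{U}(m)$ for each simple factor of size $m$ of $Z/\rad Z$, $S/\rad S$ and $M$, respectively. The Poincar\'e polynomial of $\mathrm{U}(m)$ is $\prod_{j=1}^m(1+q^{2j-1})$, and the polynomials $1+q^{2j-1}$ are multiplicatively independent. So $M$ and $(Z/\rad Z)\times(S/\rad S)$ have the same number of simple factors of each size. Comparing dimensions shows that both radicals vanish.
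\end{proof}

\begin{defn}\label{Def: graphs}
Let $M$, $Z$ and $S$ be semisimple, with a unital homomorphism $Z\to M$ and an inclusion $S\subset M$. For $m\geqslant1$, define a graph $\Gamma_m$ as follows. Its vertices are the simple factors of size $m$ of $Z$ and of $S$, together with one more vertex $*$. It has one edge for each simple factor $e$ of size $m$ of $M$. The first end of this edge is the simple factor of $Z$ that maps onto $e$, or $*$ if there is none. The second end is defined in the same way using $S$.
\end{defn}

\begin{lem}\label{Lem: trees}
The linear map $Z\oplus S\to M$ is bijective if and only if every $\Gamma_m$ is a tree.
\end{lem}

\begin{proof}
Under either hypothesis, $Z\times S$ and $M$ have the same number of simple factors of each size. This is Lemma~\ref{Lem: semisimple decomposition} in one case, and the count of the edges of a tree in the other. A factor of size $m$ maps to zero in every factor of smaller size. So the map $(z,s)\mapsto z-s$ is block triangular with square diagonal blocks, and it is bijective if and only if these blocks are injective.

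The $m$-th block takes a family of matrices indexed by the vertices of $\Gamma_m$, with value $0$ at $*$, to their differences along the edges, formed after applying algebra isomorphisms. It is injective if $\Gamma_m$ is connected. If some component avoids $*$, then the identity matrices on that component lie in its kernel. Since $\Gamma_m$ has one more vertex than it has edges, it is connected exactly when it is a tree.
\end{proof}

\subsection{Standard operators}\

Let $A$ be semisimple. Suppose that $B_i$ are subalgebras and $Q_i$ are parabolic subalgebras with $\rad Q_i\subset B_i\subset Q_i$, for $1\leqslant i\leqslant k$. Put
\begin{gather*}
M_i=Q_i/\rad Q_i,\qquad S_i=B_i/\rad Q_i,\\
M=\prod_iM_i,\qquad S=\prod_iS_i,\qquad Z=\bigcap_iQ_i.
\end{gather*}
Since $Z$ is the kernel of $A\to\bigoplus_iA/Q_i$, the tuple $(B_i)$ is transversal if and only if
\begin{equation}\label{Eq: transversal}
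A\to\textstyle\bigoplus_iA/Q_i\ \text{ is surjective}\quad\text{and}\quad Z\oplus S\to M\ \text{ is bijective}.
\end{equation}

\begin{defn}
A Nijenhuis operator $P$ on $A$ is \textit{standard} if it is diagonalizable and its subalgebras $B_i=\im(P-\lambda_i)$ admit parabolic subalgebras $Q_i$ as above for which $S$ and $Z$ are semisimple.
\end{defn}

In this case $\rad B_i=\rad Q_i$, so $Q_i$ is determined by $B_i$. We can now state the main theorem.

\begin{thm}\label{Thm: closed orbits}
A Nijenhuis operator on a semisimple associative algebra has a closed orbit if and only if it is standard. Hence every Nijenhuis operator degenerates to a standard one, which is unique up to conjugation.
\end{thm}

\begin{proof}
Suppose that the orbit of $P$ is closed. By Corollary~\ref{Cor: finiteness}, $P$ is diagonalizable, so it is conjugate to the operator $P'$ of Proposition~\ref{Prop: degeneration}. By part (ii) of that proposition and \eqref{Eq: transversal}, the decomposition $M=Z\oplus S$ attached to $P'$ satisfies condition (c) of Lemma~\ref{Lem: semisimple decomposition}. So $P'$ is standard.

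Conversely, let $P$ be standard and let $P'=\lim_jg_j\cdot P$. Then $P'$ is diagonalizable, and its subalgebras are $B_i'=\lim_jg_jB_ig_j^{-1}$. Flag varieties are compact, so after passing to a subsequence, $g_jQ_ig_j^{-1}$ tends to a parabolic subalgebra $Q_i'$ with $\rad Q_i'\subset B_i'\subset Q_i'$. By \eqref{Eq: transversal} and Lemma~\ref{Lem: rigidity}, the tuple $(Q_i')$ lies in the orbit of $(Q_i)$. The orbit map is open, so we may multiply the $g_j$ by a convergent sequence and replace $P'$ by a conjugate to arrange that $Q_i'=Q_i$ and $g_j\in Z^\times$.

Now $S'=\lim_jg_jSg_j^{-1}$ is a complement to $Z$ in $M$. By Lemma~\ref{Lem: semisimple decomposition} and continuity, $\Theta_{S'}$ is identically $1$, so $S'$ is semisimple. All derivations $S'\to M/S'$ are therefore inner, and the conjugacy class of $S'$ is open in the variety of subalgebras of $M$ of that dimension. Thus $S'$ is conjugate to $S$ under $M^\times$, and each $B_i'$ is conjugate to $B_i$. By Lemma~\ref{Lem: rigidity}, $P'$ is conjugate to $P$.
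\end{proof}

\subsection{Quivers and trees}\

We now make the list explicit for $A=\Mat_n$. A \textit{local type} consists of a composition $n=m_1+\dots+m_r$ into positive parts, called \textit{steps}, and a conjugacy class of semisimple subalgebras of $\prod_a\Mat_{m_a}$. Such a class is given by the sizes of its simple factors and their multiplicities in each $\Mat_{m_a}$. Local types are the same as conjugacy classes of subalgebras $B\subset\Mat_n$ which lie in a parabolic subalgebra with the same radical.

Take $k$ local types, with steps $m_{ia}$ and subalgebras $S_i\subset M_i=\prod_a\Mat_{m_{ia}}$. A $k$-tuple of flags with these steps is a representation, with injective maps, of a star-shaped quiver with $k$ arms directed towards the centre (see \cite{MWZ99}). Let $\alpha$ be its dimension vector. It has the value $n$ at the centre and the values $m_{i1},\ m_{i1}+m_{i2},\dots$ along the $i$-th arm.

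We recall some facts from \cite{Kac82,Sch92}. A \textit{real Schur root} is the dimension vector of a representation $X$ with $\End(X)=\CC$ and $\Ext^1(X,X)=0$. The \textit{canonical decomposition} $\alpha=\sum_jd_j\beta_j$, with distinct $\beta_j$, records the indecomposable summands of a general representation of dimension $\alpha$. It can be computed by the algorithm of \cite{DW02}. There is an open orbit in dimension $\alpha$ if and only if all $\beta_j$ are real Schur roots. The open orbit is then that of $\bigoplus_jX_j^{d_j}$, and $\dim\Hom(X_j,X_l)$ equals the Euler form $\langle\beta_j,\beta_l\rangle$.

Consider the following two conditions.
\begin{enumerate}
\item[(R)] In the canonical decomposition $\alpha=\sum_jd_j\beta_j$, all $\beta_j$ are real Schur roots, and $\langle\beta_j,\beta_l\rangle=0$ for $j\neq l$.
\item[(T)] Let $Z=\prod_j\Mat_{d_j}$ map to $M=\prod_{i,a}\Mat_{m_{ia}}$ so that the multiplicity of the $j$-th factor in $\Mat_{m_{ia}}$ is the $(i,a)$-step of $\beta_j$, and let $S=\prod_iS_i$. Then all the graphs $\Gamma_m$ of Definition~\ref{Def: graphs} are trees.
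\end{enumerate}

\begin{thm}\label{Thm: classification}
Let $\lambda_1,\dots,\lambda_k$ be distinct. The closed orbits of Nijenhuis operators on $\Mat_n$ with spectrum contained in $\{\lambda_1,\dots,\lambda_k\}$ are in bijection with the $k$-tuples of local types satisfying (R) and (T).

The operator attached to such a tuple is obtained as follows. Choose flags with the given steps in general position, and let $B_i$ be the preimage of $S_i$ in the stabilizer of the $i$-th flag. Then $P$ acts as $\lambda_i$ on $A/B_i$ under the isomorphism $A\cong\bigoplus_iA/B_i$.
\end{thm}

\begin{proof}
By Theorem~\ref{Thm: closed orbits}, we have to classify standard operators. By Lemma~\ref{Lem: rigidity}, a standard operator is determined up to conjugation by its local types. It remains to see which local types occur.

The first condition in \eqref{Eq: transversal} says that the tuple of flags has an open orbit, and $Z=\bigcap_iQ_i$ is the endomorphism algebra of the corresponding representation. By the facts just recalled, an open orbit with semisimple $Z$ exists if and only if (R) holds. In that case $Z\to M$ is the homomorphism described in (T). By Lemma~\ref{Lem: trees}, the second condition in \eqref{Eq: transversal} is then equivalent to (T).
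\end{proof}

\begin{remark}
For an arbitrary semisimple algebra $A$, take one flag in each simple module for every eigenvalue, and one star for each simple factor. The statement and its proof are otherwise unchanged.
\end{remark}

\begin{exam}
For $n=2$, condition (R) allows zero, two or three lines in $\CC^2$. These give, respectively, the scalar operators, operators with two eigenvalues that commute with a maximal torus, and operators with three eigenvalues of multiplicities $1,1,2$. Every Nijenhuis operator on $\Mat_2$ degenerates to one of them.
\end{exam}

\section{Stable operators and their cohomology}\label{Sect: stable}

In this section, $A=\Mat_n$ with $n\geqslant2$. A Nijenhuis operator is \textit{stable} if its orbit is closed and its stabilizer in $A^\times$ is one-dimensional.

\subsection{Classification of stable operators}\

\begin{thm}\label{Thm: stable}
The orbits of stable Nijenhuis operators on $\Mat_n$ with eigenvalues $\lambda_1,\dots,\lambda_k$ are in bijection with the following data: $k$ compositions of $n$, each with at least two steps, whose dimension vector is a real Schur root, together with one marked step equal to $1$.

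Here $B_i$ is the stabilizer of the $i$-th flag, except for the flag containing the marked step. For that flag, $B_i$ consists of the elements of the stabilizer that act by zero on the marked step.
\end{thm}

\begin{proof}
Let $P$ be standard. The Lie algebra of its stabilizer is $\{z\in Z\mid[z,S]\subset S\}$. Since $M=Z\oplus S$, this is isomorphic to $\mathfrak{n}/S$, where $\mathfrak{n}$ is the Lie normalizer of $S$ in $M$. Write $b(-)$ for the number of simple factors. The centre of $M$ lies in $\mathfrak{n}$ and meets $S$ inside the centre of $S$. By Lemma~\ref{Lem: semisimple decomposition}, the stabilizer therefore has dimension at least $b(M)-b(S)=b(Z)$.

If $P$ is stable, it follows that $Z\cong\Mat_d$ for some $d$. Then all factors of $M$ have size at least $d$, and so do those of $S$. Every edge of $\Gamma_d$ has first end $Z$, and the tree $\Gamma_d$ has an edge ending at $*$. So some factor $e$ of $M$ of size $d$ is not the image of a factor of $S$. Thus $S$ maps to zero in $e$, and by dimension $S$ is the ideal complementary to $e$. The stabilizer is then all of $Z^\times$, which forces $d=1$. Hence $\alpha$ is a real Schur root and $e$ is a step equal to $1$. A composition with one step would give $B_i=A$, and then $\lambda_i$ would not be an eigenvalue.

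Conversely, such data satisfy \eqref{Eq: transversal} with $Z=\CC$, so they define a standard operator with scalar stabilizer.
\end{proof}

\begin{exam}
Take the $n+1$ lines spanned by $e_1,\dots,e_n$ and $e_1+\dots+e_n$, and mark the last one. On matrix units we obtain
\[
P(e_{ij})=\lambda_je_{ij}+(\lambda_0-\lambda_j)e_{ii},
\]
which is stable for distinct $\lambda_0,\dots,\lambda_n$. Two complete flags and a marked line give a stable operator with three eigenvalues, of multiplicities $\binom n2$, $\binom n2$ and $n$.
\end{exam}

\subsection{The first cohomology}\

In the cochain complex of the Nijenhuis operator $P$ \cite[Section 2.2]{SWZZ24}, a linear map $f:A\to A$ is a $1$-cocycle if and only if
\begin{equation}\label{Eq: cocycle}
P(a)f(b)+f(a)P(b)-f(a\cdot_Pb)=P\big(af(b)-f(ab)+f(a)b\big).
\end{equation}
This is the linearization of \eqref{Eq: Nijenhuis}. The coboundaries are the maps $[\ad_x,P]$, which form the tangent space to the orbit.

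\begin{thm}
Let $P$ be a stable Nijenhuis operator on $\Mat_n$ with $k$ eigenvalues. Then its $k$ spectral projections form a basis of $\mathrm{H}^1_{\NjO}(\Mat_n)$. The variety $\Nij(\Mat_n)$ is smooth of dimension $n^2-1+k$ at $P$. Varying the eigenvalues of $P$ and conjugating gives a dense subset of an irreducible component.
\end{thm}

\begin{proof}
Let $K=A[t]/L_P$, identified with $A$ through $\pi_P$. It is a bimodule over $L_P$. The $\CC[t]$-module $L_P$ is free on $(t-P)A$, so linear maps $f:A\to A$ correspond to $\CC[t]$-linear maps $D:L_P\to K$ by $D(ta-P(a))=f(a)$. The identity
\[
(ta-P(a))(tb-P(b))=(t-P)(t\,ab-a\cdot_Pb)
\]
shows that \eqref{Eq: cocycle} holds if and only if $D$ is a derivation.

We have $K=\bigoplus_iA/B_i$. Fix $i$, and put $\tau=t-\lambda_i$ and $L_i=B_i+\tau A[\tau]$. The $i$-th component of $D$ factors through $L_P/\tau L_P=L_i/\tau L_i$. Split the $i$-th flag as $V_1\oplus\dots\oplus V_r$, where $r\geqslant2$. Then $L_i$ is generated by $S_i$ and the $S_i$-bimodules
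\[
\Hom(V_{a+1},V_a)\quad(1\leqslant a<r),\qquad\tau\Hom(V_1,V_r).
\]
Since $S_i$ is separable, we may subtract an inner derivation and assume that the component vanishes on $S_i$. It is then a map of $S_i$-bimodules. Now $A/B_i$ is the direct sum of the $\Hom(V_b,V_a)$ with $a>b$, together with $\End(V_a)$ if $V_a$ is the marked step. All the $\Hom(V_b,V_a)$ are simple and pairwise non-isomorphic bimodules. So the component vanishes on every generator except $\tau\Hom(V_1,V_r)$, where it is given by one scalar.

As $B_i$ is an ideal of $Q_i$, the inner derivations into $A/B_i$ form a space of dimension at most $\dim A/Q_i$. The space of cocycles therefore has dimension at most
\[
\sum_i(\dim A/Q_i+1)=n^2-1+k.
\]
The coboundaries have dimension $n^2-1$. The spectral projections $E_i$ are cocycles, since the eigenvalues can be varied freely. They are independent modulo coboundaries, because $\tr(E_j\circ[\ad_x,P])=0$. This proves the first claim. Varying the eigenvalues and conjugating gives an irreducible family of dimension $n^2-1+k$, which equals the dimension of the space of cocycles. The other claims follow.
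\end{proof}

\section{Nijenhuis operators on semisimple Lie algebras}\label{Sect: Lie}

In this last section, $A$ is a semisimple Lie algebra with adjoint group $G$. Sections~\ref{Sect: subalgebras} and~\ref{Sect: degeneration} apply to it, so rigid configurations of parabolic subalgebras appear in every type.

\begin{thm}
Let $P$ be a Nijenhuis operator on $A$ with eigenvalues $\lambda_1,\dots,\lambda_k$. Then $P_s$ is a Nijenhuis operator, and it degenerates to an operator $P'$ such that
\[
\rad Q_i\subset\im(P'-\lambda_i)\subset Q_i
\]
for some parabolic subalgebras $Q_i$. The tuple $(Q_1,\dots,Q_k)$ has an open orbit in the product of its flag varieties, and its stabilizer is reductive.
\end{thm}

\begin{proof}
Combine Lemma~\ref{Lem: polynomial}, Proposition~\ref{Prop: degeneration} and Matsushima's criterion.
\end{proof}

The finiteness theorem, on the other hand, is special to associative algebras.

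\begin{exam}
Let $A$ have rank at least $2$ and Killing form $\kappa$. In a Cartan subalgebra choose $u,v$ with $\kappa(u,v)=0$ and $\kappa(u,u)\kappa(v,v)\neq0$, and put $P(x)=\kappa(v,x)u$. Each term of \eqref{Eq: Nijenhuis} vanishes, so $P$ is a Nijenhuis operator, and $P^2=0$. If $P^*$ is the adjoint of $P$, then the invariant $\tr(PP^*)=\kappa(u,u)\kappa(v,v)$ is non-zero. The multiples of $P$ thus degenerate to infinitely many closed orbits with spectrum $\{0\}$.
\end{exam}

\end{document}
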